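# Embedded minimal surfaces of finite total curvature with prescribed conformal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely punctured compact Riemann surface embeds conformally in $\mathbb R^4$ as a complete minimal surface of finite total curvature, with prescribed values on a finite set. The dimension 4 is optimal. For $n\ge5$ we prove that the full approximation and interpolation theorem of Alarcón and López holds with embeddings in $\mathbb R^n$, which answers a question of theirs.

## 1. Introduction

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, let $E\subset\Sigma$ be finite and nonempty, and put $M=\Sigma\setminus E$. A conformal minimal immersion $Y:M\to\mathbb R^n$ is complete and of finite total curvature (FTC) exactly when $\partial Y$ is meromorphic on $\Sigma$ with a pole at each point of $E$ [9]. It is then proper [10]. Our starting point is the following theorem.

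**Theorem 0** (Alarcón–López [6, Theorems 1.2 and 6.1]). *Let $K\subset\Sigma\setminus E$ be a smoothly bounded Runge compact set, possibly disconnected, and let $E_0,\Lambda$ be disjoint finite subsets of its interior. Let $X:K\setminus E_0\to\mathbb R^n$, $n\ge3$, be a complete conformal minimal immersion with FTC. Let $\mathfrak p:H_1(\Sigma\setminus(E\cup E_0),\mathbb Z)\to\mathbb R^n$ be a homomorphism extending the flux of $X$. For any $\epsilon>0$ and $r\ge1$ there is a complete conformal minimal immersion $Y:\Sigma\setminus(E\cup E_0)\to\mathbb R^n$ with FTC such that:*

1. *$Y-X$ extends harmonically to $K$, and $|Y-X|<\epsilon$ on $K$;*
2. *the $r$-jet of $Y-X$ vanishes on $E_0\cup\Lambda$;*
3. *$Y$ has flux $\mathfrak p$.*

Cases with $n=3$ were proved earlier in [1, 13]. The theorem has since been extended to directed curves [4], to homotopy principles [2], and to non-orientable surfaces [7]. All these results produce immersions. Alarcón and López ask in [6] whether $Y$ can be an embedding when $n\ge5$ and $X|_\Lambda$ is injective. Alarcón and Lárusson [4] ask the analogous existence question for directed curves.

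If the curvature condition is dropped, every open Riemann surface has a proper conformal minimal embedding in $\mathbb R^5$ [3], and a proper harmonic (not necessarily conformal) embedding in $\mathbb R^4$ [5]. As far as I know, the embedded FTC surfaces previously known in $\mathbb R^4$ are the smooth plane algebraic curves and various special families; see [16].

We prove two theorems. The first answers the question in [6].

**Theorem 1.** *If $n\ge5$ and $X|_\Lambda$ is injective, then $Y$ in Theorem 0 can be chosen to be a proper embedding.*

The second, our main result, goes below the range of general position.

**Theorem 2.** *For every $\Sigma$ and $E$, every finite set $\Lambda\subset M$ and every injective map $f:\Lambda\to\mathbb R^4$, there is a proper conformal minimal embedding $Y:M\to\mathbb R^4$ with finite total curvature and $Y|_\Lambda=f$.*

Both dimensions are optimal. Theorem 1 fails for $n\le4$ because transverse self-intersections are stable. Theorem 2 fails in $\mathbb R^3$ already for the thrice punctured sphere [14].

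Complex curves in $\mathbb C^2$ cannot give Theorem 2. A smooth plane algebraic curve carries a nowhere vanishing algebraic 1-form. For $g\ge2$, the curve $\Sigma\setminus\{o\}$ has such a form for only finitely many points $o$.

Theorem 2 makes no claim about approximation or flux.

**Method.** For Theorem 1 we place the surface in a *linear* family of minimal surfaces, so that general position applies to all of $M$ at once. Theorem 2 takes three steps.

- Section 3 shows how to solve systems of inequalities on unbounded curves by harmonic functions of polynomial growth.
- Section 4 uses this to build a harmonic embedding $(z,h_1,h_2):M\to\mathbb C\times\mathbb R^2$ of polynomial growth. The form of this map, and the idea of constructing its two real components in turn, come from [5].
- Section 5 makes the map conformal by wrapping it around an Enneper surface of high order, which the fourth coordinate desingularizes. Embedded Enneper surfaces of low order in $\mathbb R^4$ appear in [16].

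**Notation and classical tools.** Fix $o\in E$, and put $E'=E\setminus\{o\}$ and $M_o=\Sigma\setminus\{o\}$. Let $\mathcal O$ be the space of meromorphic functions on $\Sigma$ with no pole in $M_o$. Let $\mathcal O_n$ consist of those with pole order at most $n$.

Let $\mathcal H$ be the space of real harmonic functions $h$ on $M_o$ with $\partial h$ meromorphic at $o$. By the residue theorem, such an $h$ is the real part of a meromorphic function near $o$. A subset of $M_o$ is *unbounded* if it is not relatively compact.

We use the following facts.

**(RR)** $H^1(\Sigma,\mathcal O_\Sigma(D))=0$ when $\deg D\ge2g-1$. In particular, $\mathcal O_n$ realizes all jets along an effective divisor of degree $l$ in $M_o$ when $n\ge2g-1+l$. Every class in $H^1(M,\mathbb C)$ is represented by a form holomorphic on $M$, with pole order at most $2g+1$ at $o$ and at most 1 on $E'$.

**(RM)** Let $S\subset M_o$ be compact and Runge, meaning that all components of its complement are unbounded. A continuous function on $S$ that is holomorphic in the interior is a uniform limit of elements of $\mathcal O$. Finitely many jets at interior points can be matched [8, 15].

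**(Hu)** Two factorizations of an $N$-cycle in the symmetric group $S_N$ into the same number of transpositions are related by Hurwitz moves [11]; see also [12].

## 2. Proof of Theorem 1

**Proposition 2.1.** *Let $Y:M\to\mathbb R^n$, $n\ge5$, be a complete conformal minimal immersion with FTC, such that the components of $\phi=\partial Y$ are linearly independent over $\mathbb C$. Suppose that $Y$ is injective on a nonempty finite set $\Lambda$, and let $r\ge1$.*

*There is a finite-dimensional real vector space of harmonic maps $V:M_o\to\mathbb R^n$, with zero flux and zero $r$-jets on $\Lambda\cup E'$, such that $Y+V$ is a proper conformal minimal embedding with FTC for almost every $V$.*

*Proof.* Over the function field of $\Sigma$, the quadratic form $\sum x_i^2$ has isotropic 2-planes. By Witt's theorem, one of them contains the isotropic line determined by $\phi$. The resulting rational map to the Grassmannian extends over $\Sigma$. So there is an algebraic rank two subbundle $P\subset\Sigma\times\mathbb C^n$ with isotropic fibres in which $\phi$ takes its values.

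Let $\mathcal S$ be the vector space of algebraic $P$-valued 1-forms on $M_o$. Then $\phi+\eta$ is null for every $\eta\in\mathcal S$.

*Claim.* For any nonempty finite set $B\subset M_o$, the $r$-jets of $\eta\in\mathcal S$ on $B$ and its class in $H^1(M_o,B;\mathbb C^n)$ can be prescribed independently.

Jets can be prescribed because $M_o$ is affine. Choose $0\ne\chi\in\mathcal O$ such that $\chi\phi$ lies in $\mathcal S$ and has zero $r$-jets on $B$. Choose a finite piecewise smooth graph $G$ that is a deformation retract of $M_o$ and has the points of $B$ among its vertices. Consider
$$u\longmapsto\Big(\int_e u\chi\phi\Big)_{e\text{ an edge of }G}.$$
This map is surjective on continuous functions $u:G\to\mathbb C$, because the components of $\chi\phi$ are linearly independent on each edge. By (RM) it is surjective on $\mathcal O$. This proves the claim.

Put $B_0=\Lambda\cup E'$. Let $\mathcal S_0$ consist of the $\eta\in\mathcal S$ with zero $r$-jets on $B_0$ and zero class in $H^1(M_o,B_0;\mathbb C^n)$. Each has a primitive $I_\eta\in\mathcal O^n$ vanishing on $B_0$. By the claim, the following maps on $\mathcal S_0$ are surjective:
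$$\eta\mapsto I_\eta(p)-I_\eta(p')\in\mathbb C^n\qquad(p\ne p'\text{ in }M,\text{ not both in }\Lambda),$$
$$\eta\mapsto\eta(p)\in P_p\otimes T_p^*M\qquad(p\in M\setminus\Lambda).$$
For a finite-dimensional subspace of $\mathcal S_0$, surjectivity fails on Zariski closed subsets of these two parameter varieties. By the Noetherian property, some finite-dimensional $\mathcal S_1\subset\mathcal S_0$ makes all the maps surjective.

Put $Y_\eta=Y+2\operatorname{Re}I_\eta$ for $\eta\in\mathcal S_1$. Over the same parameter varieties, the sets
$$\{(p,p',\eta):Y_\eta(p)=Y_\eta(p')\},\qquad\{(p,\eta):\phi(p)+\eta(p)=0\}$$
are manifolds of real dimensions $\dim_{\mathbb R}\mathcal S_1+4-n$ and $\dim_{\mathbb R}\mathcal S_1-2$. Their projections to $\mathcal S_1$ have measure zero. The values and differentials on $\Lambda$ are unchanged. So almost every $Y_\eta$ is an injective conformal minimal immersion.

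The poles on $E'$ are unchanged. The pole at $o$ disappears at most for $\eta$ in a proper affine subspace. Hence almost every $Y_\eta$ is also complete, of FTC, and proper. ∎

To prove Theorem 1, add to $K$ a small disjoint disc. Define $X$ there as a conformal minimal immersion for which $\partial X$ has linearly independent components. Theorem 0 then gives an approximant $Y$ with the same independence property. Apply Proposition 2.1, with set of ends $E\cup E_0$ and with $o\in E$, and take $V$ small on $K$. If $\Lambda$ is empty, use any single point in its place. ∎

*Remark.* For a proper algebraic null curve in $\mathbb C^n$, $n\ge4$, the same proof applies with $4-2n$ in place of $4-n$. This answers the question in [4] for these null quadrics.

## 3. Inequalities on unbounded curves

Fix a coordinate $w$ near $o$ with $w(o)=\infty$. A *ray* with *direction* $\theta_\gamma$ is a curve $\gamma(r)=re^{i\theta(r)}$, $r\ge r_0$, in this coordinate, such that
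$$\theta-\theta_\gamma=O(r^{-3}),\qquad\theta'=O(r^{-4}),\qquad\theta''=O(r^{-5}).$$

Fix a finite family of rays whose directions are distinct modulo $2\pi$ and differ by rational multiples of $\pi$. Fix $c\in\mathbb C^*$. Put $\kappa(\gamma)=\operatorname{Re}(ce^{i\theta_\gamma})$ for a ray, and $\kappa(\gamma)=0$ for a constant curve.

A set $\Gamma\subset M_o\times M_o$ is *$c$-tame* if it is the union of a compact set and finitely many *tails*
$$\{(\gamma_+(r),\gamma_-(r)):r\ge r_0\},\qquad\kappa(\gamma_+)>\kappa(\gamma_-),$$
where each $\gamma_\pm$ is a ray of the family or a constant.

Choose an integer $k\ge3$ such that $e^{ik\theta_\gamma}$ is the same for all rays. For $n\equiv1\pmod k$ put $c_n=ce^{-i(n-1)\theta_\gamma}$.

**Lemma 3.1.** *Let $\Gamma$ be $c$-tame. Let $\varphi$ be harmonic near a nonempty compact set $K\subset M_o$, let $B\subset\operatorname{int}K$ be finite, and let $\eta>0$. Let $\mathcal U$ be the set of $h\in\mathcal H$ that have the same 2-jets as $\varphi$ on $B$ and satisfy $\|h-\varphi\|_{C^1(K)}<\eta$.*

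*Suppose that for each compact $\Gamma'\subset\Gamma$ some $h\in\mathcal U$ satisfies $h(p)>h(p')$ for all $(p,p')\in\Gamma'$. Then, for all large $n\equiv1\pmod k$, some $h\in\mathcal U$ satisfies this inequality on all of $\Gamma$ and has the form*
$$h=\operatorname{Re}\big(\rho c_nw^n+O(w^{n-3})\big),\qquad\rho>0.$$

*Proof.* Enlarge $r_0$ so that $K$ and the constant curves avoid $\{|w|\ge r_0-1\}$, and the compact part of $\Gamma$ involves no point with $|w|>r_0$. Write $\|P\|=\max_{|w|\le r_0}|P(w)|$ for entire functions $P$.

Put $n_0=2g+3|B|$. For each polynomial $P$ there is $\tilde P\in\mathcal O$ with zero 2-jets on $B$ such that
$$|\tilde P-P|\le C\|P\|\,|w|^{n_0}\ \text{ on }\{|w|\ge r_0\},\qquad|\tilde P|\le C\|P\|\ \text{ elsewhere}.\tag{1}$$
Indeed, let $\chi$ be a cutoff equal to 1 on $\{|w|\ge r_0\}$ and supported in $\{|w|>r_0-1\}$. Take $\tilde P=\chi P-u$, where $\bar\partial u=P\bar\partial\chi$ is solved by a bounded operator in the line bundle $\mathcal O_\Sigma(n_0o-3B)$. This is possible by (RR).

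**Step 1: an annihilating measure.** Let
$$\mathcal V=\{(h,t)\in\mathcal H\times\mathbb R:\ h-t\varphi\text{ has zero 2-jets on }B\}.$$
Consider two families of linear functionals on $\mathcal V$:

- $h(p)-h(p')$, for $(p,p')\in\Gamma$;
- $t\eta-u(j^1(h-t\varphi))$, for $u$ in the unit sphere bundle dual to the 1-jets over $K$.

Denote them by $\ell_x$, $x\in\mathcal X$. Regard $\mathcal X$ as the disjoint union of the tails and a compact set, on which we put $r=r_0$. Positivity of the second family means that $t>0$ and $h/t\in\mathcal U$.

For $n\equiv1\pmod k$ with $n\ge n_0+3$, put $v_n=(\operatorname{Re}\widetilde{c_nw^n},0)$ and
$$\mathcal V_n=\{(h,t)\in\mathcal V:h=O(|w|^{n-3})\}.$$
Compactify $\mathcal X$ by one point on each tail. On the finite-dimensional space $\mathbb Rv_n\oplus\mathcal V_n$, the functionals $r^{-n}\ell_x$ extend continuously to this compactification. At the added points they vanish on $\mathcal V_n$ and are positive on $v_n$. A vector on which all the extended functionals are positive gives the conclusion of the lemma.

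Suppose that no such vector exists for infinitely many $n$. For these $n$, zero lies in the convex hull of the extended functionals. Testing on $v_n$ shows that the convex combination cannot use only the added points. After rescaling, we obtain a finitely supported probability measure $\nu_n$ on $\mathcal X$ with $\int\ell_x\,d\nu_n=0$ on $\mathcal V_n$.

For each fixed large $j\equiv1\pmod k$ we have $\ell_x(v_j)\ge C_j^{-1}r^j-C_j$. So every moment of $\nu_n$ stays bounded as $n\to\infty$. A subsequence converges to a probability measure $\nu$ that has finite moments and annihilates $\mathcal V$. By the hypothesis, **$\nu$ does not have compact support**.

Restrict $\nu$ to the tails and normalize it again. By (1),
$$\Big|\int\operatorname{Re}\big[P(\gamma_+(r))-P(\gamma_-(r))\big]\,d\nu\Big|\le C\|P\|\tag{2}$$
for all polynomials $P$. Here $P(\gamma)$ is read as 0 when $\gamma$ is constant.

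**Step 2: decay.** For $P=c_nw^n$, the integrand in (2) is
$$r^n\big(\kappa(\gamma_+)-\kappa(\gamma_-)+O(nr^{-3})\big).$$
It is at least a fixed positive multiple of $r^n$ when $r^3\ge Cn$. Its absolute value is always at most $2|c|r^n$. Hence $\int r^n\,d\nu\le(C'n)^{n/3}$ for $n\equiv1\pmod k$, and therefore
$$\int e^{\lambda r^2}d\nu<\infty\qquad\text{for all }\lambda>0.$$
By dominated convergence of Taylor series, (2) extends to entire functions of exponential type.

**Step 3: a Gaussian test function.** For large $\lambda$, let $x$ be a maximum point of
$$I(y)=\int e^{-\lambda(r-y)^2}e^{\lambda r^2}\,d\nu,\qquad y\in\mathbb R.$$
Since $I'(x)=0$, the number $x$ is the mean of $r$ for the probability measure proportional to $e^{2\lambda xr}\nu$. By Markov's inequality, at least half of that measure lies in $\{r\le2x\}$. Thus for every $R>0$,
$$2e^{3\lambda x^2}\ge I(x)\ge I(R)\ge e^{\lambda R^2}\nu\{r\ge R\}.$$
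The support of $\nu$ is unbounded, so $x\to\infty$ as $\lambda\to\infty$.

For $0<\beta<1$, the function $\sqrt\beta\,e^{-\beta\lambda y^2}$ is the convolution of $e^{-\lambda y^2}$ with a probability measure. Maximality of $I(x)$ therefore gives
$$\int e^{-\beta\lambda(r-x)^2}e^{\lambda r^2}d\nu\le\beta^{-1/2}I(x).\tag{3}$$

For each ray put
$$P_\gamma(w)=\exp\Big(\lambda x^2+2\lambda x\,\frac{w-\gamma(x)}{\gamma'(x)}\Big).$$
We have
$$\gamma(r)-\gamma(x)-\gamma'(x)(r-x)=O\big((r-x)^2/x^2\big).$$
For $r\ge x/2$ this follows from $\gamma''=O(r^{-4})$, and for $r\le x/2$ the left side is bounded. Hence
$$P_\gamma(\gamma(r))e^{-\lambda r^2}=\exp\big(-\lambda(r-x)^2(1+O(1/x))\big).$$

The directions are distinct. So there are fixed $\varrho\in(0,1)$ and $\beta\in(0,\frac12)$ such that, on any other ray $\tilde\gamma$ and for large $x$,
$$|P_\gamma(\tilde\gamma(r))|e^{-\lambda r^2}\le e^{\lambda(-x^2-r^2+2\varrho xr+Cx)}\le e^{-\beta\lambda x^2}e^{-\beta\lambda(r-x)^2}.$$
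Also $\|P_\gamma\|\le e^{-\lambda x^2/2}$ for large $x$.

Take $P=\sum_\gamma\kappa(\gamma)P_\gamma$, and let $\kappa_0>0$ be the least of the differences $\kappa(\gamma_+)-\kappa(\gamma_-)$. The integrand in (2) is at least
$$e^{\lambda r^2}\big(\kappa_0e^{-\lambda(r-x)^2}-o(1)e^{-\beta\lambda(r-x)^2}\big),$$
uniformly in $r$ as $\lambda\to\infty$. By (2) and (3),
$$(\kappa_0-o(1))I(x)\le Ce^{-\lambda x^2/2}.$$
This contradicts $I(x)\ge I(0)=1$. ∎

## 4. A harmonic embedding of polynomial growth

We begin the proof of Theorem 2. Write $\mathbb R^4=\mathbb C\times\mathbb R\times\mathbb R$ and $f=(f_0,f_1,f_2)$. We may assume that $\Lambda=\{p_1,\dots,p_l\}$ is nonempty and, after a rigid motion, that
$$1<f_2(p_1)<\dots<f_2(p_l).$$
Fix an odd integer $N=2m+1\ge2g+2l+5$, and put
$$N'=N-1+2g+2|E'|,\qquad n_*=2g+l+2N',$$
$$\mathcal B=\{1\}\cup\{1-\zeta:\zeta^N=1,\ \zeta\ne1\}.$$
The arguments of the elements of $\mathcal B$ lie in $\pi\mathbb Q$. They are distinct modulo $\pi$, because $N$ is odd.

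For a harmonic pair $h=(h_1,h_2)$ write $Q(h)=(\partial h_1)^2+(\partial h_2)^2$.

**Proposition 4.1.** *There are a meromorphic function $z$ on $\Sigma$ with polar divisor $No+E'$, functions $h_1,h_2\in\mathcal H$, and integers $q\ge2$, $d\ge2q$ with $q\mid d$ and $dN\ge n_*$, such that the following hold.*

**(H1)** *$(z,h_1,h_2)$ is an injective immersion of $M$, equal to $(0,f_1,f_2)$ on $\Lambda$.*

**(H2)** *The zeros of $dz$ avoid $\Lambda$ and the zeros of $\partial h_2$. The form $Q(h)/dz$ is holomorphic on $M$.*

**(H3)** *$h_2$ is injective on $E'$.*

**(H4)** *Near $o$, with $w=z^{1/N}$ and constants $a_1,a_2\ne0$,*
$$h_1=2\operatorname{Re}\big(a_1z^dw+O(z^d)\big),\qquad h_2=2\operatorname{Re}\big(a_2z^{q-1}w+O(z^{q-1})\big).$$
*For $\xi\in\mathcal B$ and $|u|=1$, the numbers $\operatorname{Re}(a_1\xi u^{dN+1})$ and $\operatorname{Re}(a_2\xi u^{(q-1)N+1})$ are not both zero.*

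We will use the following correction twice.

**Lemma 4.2.** *Let $\mathfrak D_s$ be effective divisors of degree $N'$ in $M_o\setminus\Lambda$, and let $(k_1^s,k_2^s)$ be harmonic near $\mathfrak D_0$. Assume that both depend smoothly on a finite-dimensional parameter $s$. Suppose that $Q(k^0)$ vanishes along $\mathfrak D_0$ and that $\partial k_2^0$ has no zero there.*

*For small $s$ there are $F_s\in\mathcal O_{n_*}$, smooth in $s$, with $F_0=0$ and $F_s|_\Lambda=0$, such that $Q(k_1^s+2\operatorname{Re}F_s,k_2^s)$ vanishes along $\mathfrak D_s$.*

*Proof.* At each point of $\mathfrak D_0$, exactly one of the factors $\partial k_1^0\pm i\partial k_2^0$ vanishes. With these signs, we must solve
$$dF\equiv-(\partial k_1^s\pm i\partial k_2^s)\pmod{\mathfrak D_s},\qquad F|_\Lambda=0.$$
By Weierstrass division this is a finite linear system depending smoothly on $s$. It has full row rank by (RR), and its right side vanishes at $s=0$. ∎

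*Proof of Proposition 4.1.* We work first on $M_o$, and create the poles on $E'$ in Step 5.

Take a general $z\in\mathcal O_N$ vanishing on $\Lambda$. By (RR) and a dimension count:

- $z$ has pole order $N$;
- its critical points are simple and have distinct values;
- $0$ and the numbers $z(e)$, $e\in E'$, are distinct regular values.

The critical set $\mathcal C\subset M_o$ has $N-1+2g$ points. Put $w=z^{1/N}$ near $o$.

**Step 1: walls.** We find a properly embedded smooth line $T\subset\mathbb C$, equal to the imaginary axis outside a compact set, and a rectangle
$$D_*=\{|\operatorname{Re}\tau|\le a,\ |\operatorname{Im}\tau|\le a'\}\subset M_o,\qquad a,a'<\tfrac14,$$
in a holomorphic coordinate $\tau$, with the following properties.

**(W1)** Near $D_*$, the function $z$ is injective and $z^{-1}(T)=\{\operatorname{Re}\tau=0\}$. The set $E'$ lies in $\operatorname{int}D_*\cap\{\operatorname{Im}\tau=0\}$. The set $T^+=T\cup z(D_*)$ contains no critical value, and $0\in T\setminus z(D_*)$.

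**(W2)** The components of $z^{-1}(T^+)$, called *walls*, are $W_{-m},\dots,W_m$. The ends of $W_j$ are the rays $\arg w=\pm(\frac\pi2-\frac{j\pi}N)$. Moreover $D_*\subset W_0$, and $p_j\in W_j$ for $1\le j\le l$.

**(W3)** The complement of the walls has components $\Omega_{-m-1},\dots,\Omega_m$. For $-m\le j<m$, the domain $\Omega_j$ lies between $W_j$ and $W_{j+1}$ and is a branched double cover of a component of $\mathbb C\setminus T^+$. The function $z$ is injective on each of the two remaining domains.

For large $R$, label the points over $iR$, and those over $-iR$, by $-m,\dots,m$ in order of increasing $\operatorname{Re}w$. Transport along the left semicircle is the product of the transpositions $(j,j+1)$ with $j$ of one parity. Transport along the right semicircle is the product of the others.

This factors the monodromy at infinity, an $N$-cycle, into $N-1$ transpositions. Replace the first factor by $2g+1$ copies of itself. By (Hu), the resulting list is the monodromy of some geometric basis of loops around the critical values.

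Join $iR$ to $-iR$ by an arc separating the first $m+2g$ loops from the others, and prolong it along the imaginary axis to a line $T$. Transport along this arc preserves the labels. The orbits of the monodromy on its two sides give the decomposition described in (W2) and (W3).

It remains to position $\Lambda$ and $E'$. Mark a point of $T$. Take a short arc $J$ crossing $T$ once, elsewhere, and mark $|E'|$ points on $J$. The monodromy group is $S_N$. So the marked points can be moved through regular values, without collisions, in such a way that:

- the points labelled $1,\dots,l$ over the first marked point move to $p_1,\dots,p_l$;
- the marked points on the lift of $J$ crossing the line labelled 0 move to $E'$.

Extend this motion to an isotopy with compact support in $\mathbb C\setminus z(\mathcal C)$, and apply it to $T\cup J$. Perturb $J$ to a real analytic arc through the same marked points. Complexifying its parameter gives $\tau$ and a thin rectangle $D_*$. Straightening $T$ near the crossing gives (W1)–(W3).

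Replacing $\tau$ by $-\tau$ if necessary, we assume that $\operatorname{Im}\tau$ increases towards the end of $W_0$ in $\{\operatorname{Im}w>0\}$. The side $\operatorname{Re}\tau>0$ then faces $\Omega_0$.

**Step 2: auxiliary functions.** On a two-sheeted $\Omega_j$, let $\sigma$ be the deck involution. Let $v$ be the bounded harmonic function with boundary values $-\frac15$ on $W_j$ and $\frac15$ on $W_{j+1}$. It is odd under $\sigma$.

Near $o$, the domain $\Omega_j$ consists of two sectors. In each, reflection across the imaginary $z$-axis shows that $v$ is an affine function of $\arg w$ plus a harmonic function of $1/z$ vanishing at $o$.

Add to $v$ a small generic function of the form
$$\operatorname{Re}\Big(t\,(z-z_0)^{-g-2}\sqrt{\textstyle\prod_{x\in\mathcal C\cap\Omega_j}(z-z(x))}\Big),\qquad t\in\mathbb C,$$
where $z_0\notin\overline{z(\Omega_j)}$. Then $v$ is still odd, $|v|<\frac14$, and $v$ has no boundary zeros. The holomorphic function multiplying $t$ has only simple zeros, at the critical points. So by Sard's theorem we may assume that 0 is a regular value of $v$.

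Let $L$ be the union of these zero sets. It is a smooth curve containing $\mathcal C$. Its ends in $\Omega_j$ are two rays with directions $\pm(\frac\pi2-\frac{(j+1/2)\pi}N)$. Put $v=0$ on the two one-sheeted domains; they contribute nothing to $L$.

Every component of $\Omega_j\setminus L$ is unbounded. Otherwise, by the maximum principle, it would touch a wall. It would then contain a one-sided collar of that wall, which is unbounded.

At $x\in\mathcal C$, take the holomorphic coordinate $\tau_x$ with $\operatorname{Re}\tau_x=v$ and $\tau_x(x)=0$. Take a small closed round disc $D_x$ in this coordinate, centred at $x$. It is $\sigma$-invariant.

The involution $\sigma$ reverses the orientation of $L$ as the boundary of $\{v>0\}$. Hence it preserves no component of $L\setminus\mathcal C$. Assign opposite signs to components interchanged by $\sigma$, with positive signs on the ends in $\{\operatorname{Im}w>0\}$.

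**Step 3: the function $h_2$.** Let $K_2$ be the union of $D_*$, the discs $D_x$, and small closed discs around the $p_j$. Choose $y_{-m}<\dots<y_m$ with $y_0=0$, $|y_j|>1$ for $j\ne0$, and $y_j=f_2(p_j)$ for $1\le j\le l$. Define a continuous function $\varphi_2$ on the walls, on $L$, and near $K_2$, as follows.

- For $j\ne0$, it equals $y_j$ on $W_j$, and near the disc around $p_j$ if there is one.
- It equals $\operatorname{Im}\tau$ near $D_*$, and $0<|\varphi_2|<1$ on $W_0\setminus D_*$.
- It has the assigned signs on $L\setminus\mathcal C$, and equals $\pm\operatorname{Im}\tau_x$ near $D_x$.

Let $\Gamma_2$ consist of the following pairs, each ordered so that $\varphi_2(p)>\varphi_2(p')$:

(a) two distinct points of a fibre of $z$ over $T^+$;

(b) the points $p,\sigma p$, for $p\in L\setminus\bigcup\operatorname{int}D_x$;

(c) the centre of $D_*$ and a point in the closure of $\bigcup W_j\setminus D_*$.

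The ends of the walls and of $L$ have distinct directions in $\frac\pi{2N}\mathbb Z$. Take $c=e^{-i\theta_0}$, with $\theta_0>0$ small and $\theta_0\notin\pi\mathbb Q$. Then
$$\kappa(\gamma)=\cos\theta_\gamma\cos\theta_0+\sin\theta_\gamma\sin\theta_0.$$
The first term gives the required order in (a), and in (c) for $j\ne0$. The second gives it in (b), and in (c) for $j=0$. So $\Gamma_2$ is $c$-tame, and we may take $k=4N$ and $c_n=c$.

By Step 2, the complement of $\bigcup W_j\cup L\cup K_2$ has only unbounded components. This remains true after slightly enlarging $K_2$. Applying (RM) to the part of this set in $\{|z|\le R\}$, for large $R$, verifies the hypothesis of Lemma 3.1. Here $B$ consists of $\mathcal C\cup E'\cup\Lambda$ and the centre of $D_*$.

We obtain $h_2\in\mathcal H$, as close to $\varphi_2$ in $C^1(K_2)$ as we wish, with the same 2-jets on $B$, which separates all pairs in $\Gamma_2$. It satisfies
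$$h_2=\operatorname{Re}\big(\rho cw^{n_2}+O(w^{n_2-3})\big),\qquad n_2=(q-1)N+1>n_*.$$
By (c), the zero set of $h_2$ in the walls is a single arc $A\subset D_*$. This arc is $C^1$-close to $\{\operatorname{Im}\tau=0\}$, contains $E'$, and joins the two vertical sides.

**Step 4: the function $h_1$.** Take a slightly smaller concentric rectangle $D_*'\subset\operatorname{int}D_*$, which contains $E'$ in its interior and is crossed by $A$. Consider the following pairs:

(d) distinct points with equal values of $(z,h_2)$, not both in the same $\operatorname{int}D_x$;

(e) a point of $E'$ and a point of $\{h_2=0\}\setminus\operatorname{int}D_*'$.

They form a closed set of pairs. By (a) and (c), the points occurring in them form a closed subset $S$ of $M_o$ contained in $\bigcup\Omega_j\cup A$.

Put $\varphi_1=j+\frac12+v$ on $\Omega_j$, and $\varphi_1=\operatorname{Re}\tau$ near $D_*'$. Extend it continuously and strictly monotonically along $A$.

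The function $\varphi_1$ separates the pairs (d). This is clear for points in different domains $\Omega_j$. For a pair $p,\sigma p$, condition (b) gives $p\notin L$, so the difference is $2v(p)\ne0$. It also separates the pairs (e), since $|\varphi_1|>\frac14$ on every $\Omega_j$ and $\varphi_1$ is injective on $A$. Let $\Gamma_1$ be the set of these pairs, ordered so that $\varphi_1(p)>\varphi_1(p')$.

*The set $\Gamma_1$ is 1-tame.* Near $o$, the solutions of $h_2(w)=h_2(\zeta w)$ and of $h_2(w)=0$ are rays, by the implicit function theorem. Their directions solve
$$\operatorname{Re}(c\xi e^{in_2\theta})=0,\tag{4}$$
with $\xi=1-\zeta$ and $\xi=1$ respectively. By the properties of $\mathcal B$, these directions are all distinct. They lie in $\theta_0/n_2+\pi\mathbb Q$, hence outside $\pi\mathbb Q$. In particular $\operatorname{Re}(\xi e^{i\theta})\ne0$.

By Step 2, the limit of $\varphi_1$ along such a ray has the sign of $\cos\theta$. It increases strictly with $\cos\theta$, except within each one-sheeted domain, and such a domain contains at most one point of a fibre. Thus $\varphi_1$ orders each tail in the way required for 1-tameness.

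*The hypothesis of Lemma 3.1 holds.* Choose small closed discs around the $p_j$, disjoint from $S\cup D_*\cup\bigcup D_x$. Redefine $\varphi_1$ near them as $f_1(p_j)$. Let $K_1$ be the union of these discs, $D_*'$, and the $D_x$.

Take the union of $A$, $D_*'$, the $D_x$, and a compact part of $S$. Fill in its relatively compact complementary components. Every component of $\bigcup W_j\setminus(A\cup D_*')$ is unbounded. So the resulting Runge set lies in $\bigcup\Omega_j\cup A\cup D_*'$. It misses the discs around the $p_j$, which we now add. The same holds after slightly enlarging $K_1$.

All the $\Omega_j$ are discs except possibly one, which has genus $g$ and carries the homology of $M_o$. By (RR), applied to $M_o$, there is $h_0\in\mathcal H$ with the same conjugate periods as $v$ on that domain. Then $\varphi_1-h_0$ is the real part of a function that is continuous on our Runge set and holomorphic in its interior. Indeed, the conjugate function extends to the endpoints of $A$ by reflection, and can be interpolated continuously along $A$. Now (RM) gives the hypothesis of Lemma 3.1.

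Apply that lemma with $B=\mathcal C\cup E'\cup\Lambda$ and with $k$ divisible by $Nq$. It gives $h_1\in\mathcal H$ of order $n_1=dN+1$, where $q\mid d$ and $d$ is as large as we wish.

Along a direction satisfying (4), the leading coefficient of $h_1$ times $e^{in_1\theta}$ is a positive multiple of $e^{i\theta}$. Since $\operatorname{Re}(\xi e^{i\theta})\ne0$, this proves (H4).

If the approximations are close enough, $h=(h_1,h_2)$ embeds each $D_x$ and $D_*'$. Together with (d), (e) and the prescribed jets, this gives:

- $(z,h)$ is an injective immersion of $M_o$, equal to $(0,f_1,f_2)$ on $\Lambda$;
- $h^{-1}(h(e))=\{e\}$ for each $e\in E'$;
- on $\mathcal C\cup E'$, the differential $dh$ is invertible and $Q(h)$ has zeros of order at least two.

**Step 5: the other ends.** By (RR), choose a meromorphic function $\psi$, holomorphic on $M$ and zero on $\Lambda$, with simple poles on $E'$ and pole order less than $N$ at $o$. Choose $G\in\mathcal O_{n_*}$, zero on $\Lambda$, with $\operatorname{Re}G$ injective on $E'$. Put
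$$z_\delta=z+\delta\psi,\qquad h_2^\delta=h_2+\delta\operatorname{Re}G.$$
The zero divisors of $dz_\delta$ extend to a smooth family with value $\mathcal C+2E'$ at $\delta=0$. Lemma 4.2 gives $h_1^\delta=h_1+2\operatorname{Re}F_\delta$. For small $\delta>0$, the map $(z_\delta,h^\delta)$ has all the required properties, except possibly injectivity.

Suppose it identifies distinct points $p_\delta,p_\delta'$ along a sequence $\delta\to0$. We may assume that they converge to $p,p'\in\Sigma$. By (H4) with $\xi=1$, the maps $h^\delta$ tend to infinity at $o$ uniformly in $\delta$. So $p=o$ if and only if $p'=o$.

If $p=p'=o$, the coordinates $z_\delta^{1/N}$ of the two points differ by an $N$-th root of unity $\zeta\ne1$. Passing to leading terms contradicts (H4) with $\xi=1-\zeta$.

If one limit lies in $E'$, then $p=p'$. This is impossible because $h^\delta\to h$ in $C^1$ near $p$ and $dh(p)$ is invertible.

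Otherwise $p,p'\in M$. This contradicts the local $C^1$ convergence on $M$ to the injective immersion $(z,h)$. ∎

## 5. Proof of Theorem 2

Take the data of Proposition 4.1. By (H4) we can fix $b\in\mathbb C^*$ with $\arg b\notin\pi\mathbb Q$ such that, for $\xi\in\mathcal B$ and $|u|=1$,
$$\operatorname{Re}(a_1\xi u^{dN+1})=0\quad\Longrightarrow\quad\big|\operatorname{Re}(a_2\xi u^{(q-1)N+1})\big|>4q|a_1||b|.\tag{5}$$
The map
$$H=\Big(z,\ h_1+2\operatorname{Re}\frac{z^{d+1}}{d+1},\ h_2+2\operatorname{Re}(bz^q)\Big)$$
is still an injective immersion of $M$.

### 5.1. The minimal immersions

By (RR), there is a space $\mathcal W$ of forms, holomorphic on $M$, that integration maps isomorphically onto $H^1(M,\Lambda;\mathbb C)$, and whose elements have pole order at most $N$ at $o$ and at most 1 on $E'$. For small $\omega\in\mathcal W$ put $\alpha=dz+\omega$.

Near each $e\in E$ write $\omega=dG_e+\rho_e\,dz/z$, with $G_e$ meromorphic, $\rho_e$ constant, and both linear in $\omega$. Put $Z=z+G_e$. Then
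$$\alpha/dZ=1+O(|\omega|/|Z|).$$
The function $Z$ is a coordinate at each end in $E'$. At $o$, the function $W=Z^{1/N}=w(1+O(1/w))$ is a coordinate.

Prescribing principal parts by (RR), choose meromorphic functions $S_1,S_2$ on $\Sigma$, holomorphic on $M$ and zero on $\Lambda$, such that
$$S_1=\frac{Z^{d+1}}{d+1}+O(Z),\qquad S_2=Z^q+O(Z)\qquad\text{at }o,$$
$$dS_1=\big(Z^d\sqrt{\alpha/dZ}+O(1/Z)\big)dZ,\qquad S_2=Z^q+O(|\omega|)\qquad\text{at }E'.$$
The term $O(1/Z)$ absorbs the residue. Using a fixed linear right inverse for the principal parts, we make $S_1,S_2$ depend smoothly on $\omega$ and equal $z^{d+1}/(d+1)$ and $z^q$ at $\omega=0$.

By (H2), Lemma 4.2 applies to the zero divisor of $\alpha$. It gives $F_\omega\in\mathcal O_{n_*}$ such that, with
$$k_1=h_1+2\operatorname{Re}(S_1+F_\omega),\qquad k_2=h_2+2\operatorname{Re}(bS_2),$$
the form $\beta=Q(k_1,k_2)/\alpha$ is holomorphic on $M$. This form is meromorphic on $\Sigma$ and depends smoothly on $\omega$.

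Let $[f_0]\in H^1(M,\Lambda;\mathbb C)$ be the coboundary of $f_0$. By the implicit function theorem, for small $\varepsilon>0$ the equation
$$[\omega]=\varepsilon^2\,\overline{[\beta]}+\varepsilon[f_0]$$
has a solution $\omega=O(\varepsilon)$. Since $z|_\Lambda=0$, there is then a function $U:M\to\mathbb C$ with
$$dU=\alpha-\varepsilon^2\bar\beta,\qquad U|_\Lambda=\varepsilon f_0.$$

Define
$$Y_\varepsilon=(U/\varepsilon,k_1,k_2).$$
This map is harmonic and equals $f$ on $\Lambda$. It is conformal because
$$\varepsilon^{-2}\,\partial U\,\partial\bar U=-\alpha\beta=-Q(k_1,k_2).$$
It is an immersion because $\partial k_2\ne0$ at the zeros of $\alpha$. The form $\partial Y_\varepsilon$ is meromorphic, and $\alpha$ has a pole at every end. So $Y_\varepsilon$ is complete, of FTC, and proper.

It remains to prove that $Y_\varepsilon$ is injective for small $\varepsilon$. Note that $(U,k_1,k_2)\to H$ in $C^1$ on compact subsets of $M$.

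### 5.2. Estimates at the ends

Put $r=|Z|$ and $t=\varepsilon r^d$. The following estimates are uniform for large $r$ and small $\varepsilon$. Set
$$\mu=d+\frac1N,\qquad\kappa=\frac{2\mu}{d+\mu}\in(1,2).$$
At $o$ we have
$$\partial k_1=\big(Z^d+\mu a_1Z^{d-1}W+O(r^{d-1})\big)dZ,\qquad\partial k_2=O(r^{q-1})\,dZ.$$
Hence $\beta=\big(Z^{2d}+2\mu a_1Z^{2d-1}W+O(r^{2d-1})\big)dZ$. Integrating from a fixed circle, on which $U-Z=O(\varepsilon)$, we obtain
$$\begin{aligned}
U&=Z-\varepsilon^2\,\overline{\Big(\frac{Z^{2d+1}}{2d+1}+\kappa a_1Z^{2d}W\Big)}+O(t+t^2),\\
k_1&=2\operatorname{Re}\Big(\frac{Z^{d+1}}{d+1}+a_1Z^dW\Big)+O(r^d),\\
k_2&=2\operatorname{Re}\big(bZ^q+a_2Z^{q-1}W\big)+O(r^{q-1}).
\end{aligned}\tag{6}$$

Introduce the Enneper surface
$$\mathcal E(Z)=\Big(Z-\frac{\varepsilon^2\bar Z^{2d+1}}{2d+1},\ \frac{2\varepsilon}{d+1}\operatorname{Re}Z^{d+1}\Big)\in\mathbb C\times\mathbb R.$$
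At $e\in E'$, the choice of $S_1$ and the inequality $d\ge2q$ give $\beta=(Z^{2d}+O(r^{d-1}))dZ$. Therefore
$$\begin{aligned}
(U,\varepsilon k_1)&=\mathcal E(Z)+O\big(\varepsilon(1+t)\log r\big),\\
k_2&=2\operatorname{Re}(bZ^q)+h_2(e)+O(\varepsilon+1/r).
\end{aligned}\tag{7}$$
So (6) also holds at these ends if we put $W=0$ there. At every end,
$$(U,\varepsilon k_1)=\mathcal E(Z)+O\big((1+t^2)r^{1/N}\big).\tag{8}$$

We use two elementary properties of $\mathcal E$. First, for the norm $\|(U,y)\|^2=|U|^2+\frac{(d+1)^2}{2d+1}y^2$, direct expansion gives
$$\|\mathcal E(Z)\|=r\Big(1+\frac{t^2}{2d+1}\Big).\tag{9}$$
Second, $d\mathcal E$ multiplies lengths by $1+t^2$, and the second derivatives of $\mathcal E$ are $O((1+t^2)/r)$. Hence, when $Z'-Z=o(r)$,
$$|\mathcal E(Z)-\mathcal E(Z')|=(1+o(1))(1+t^2)|Z-Z'|.\tag{10}$$

### 5.3. Injectivity

Suppose that $Y_\varepsilon(p)=Y_\varepsilon(p')$ for points $p\ne p'$ depending on $\varepsilon$, along a sequence $\varepsilon\to0$. We pass to subsequences freely.

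The two points cannot both stay in a compact set, because $H$ is an injective immersion. By (8) and (9), both therefore tend to ends, and the ratio of their values of $|Z|$ tends to 1.

Write $Z,W,r,t$ for the values at $p$, and $Z',W'$ for those at $p'$. We may assume that
$$Z/r\to x,\qquad Z'/r\to x',\qquad\frac{t^2}{1+t^2}\to s\in[0,1],$$
where $|x|=|x'|=1$.

**Case 1: $x\ne x'$.** Write $x=e^{i(\theta+\vartheta)}$ and $x'=e^{i(\theta-\vartheta)}$, with $0<\vartheta<\pi$. Take differences in the three lines of (6), and divide by $r(1+t^2)$, $r^{d+1}$ and $r^q$ respectively. In the limit,
$$(1-s)e^{2i(d+1)\theta}\sin\vartheta+\frac{s}{2d+1}\sin((2d+1)\vartheta)=0,\tag{11}$$
$$\sin((d+1)\theta)\,\sin((d+1)\vartheta)=0,\tag{12}$$
$$\sin(q\theta+\arg b)\,\sin(q\vartheta)=0.\tag{13}$$

If $s<1$, then (11) shows that $e^{2i(d+1)\theta}$ is real. If $s=1$, then $\sin((2d+1)\vartheta)=0$. This forces $\sin((d+1)\vartheta)\ne0$, so $\sin((d+1)\theta)=0$ by (12). In both cases $\theta\in\pi\mathbb Q$.

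Since $\arg b\notin\pi\mathbb Q$, equation (13) gives $q\vartheta\in\pi\mathbb Z$, and hence $d\vartheta\in\pi\mathbb Z$. Thus $\sin((2d+1)\vartheta)=\sin\vartheta$ and $\sin((d+1)\vartheta)\ne0$. By (12), $e^{2i(d+1)\theta}=1$. The left side of (11) is then positive, a contradiction.

In the remaining cases $x=x'$, so $\Delta=Z-Z'=o(r)$.

**Case 2: the points tend to the same end, and $W'/W\to1$ if that end is $o$.** Both points lie on one branch over the disc of radius $r/2$ about $Z$. On this branch the error in (8) is harmonic and of size $o(r(1+t^2))$. Its derivative on the concentric disc of radius $r/4$ is therefore $o(1+t^2)$. By (10) we get $\Delta=0$. Hence $p=p'$, a contradiction.

**Case 3: the points tend to distinct ends $e,e'\in E'$.** By (7) and (10),
$$|\Delta|\le C\,\frac{\varepsilon(1+t)\log r}{1+t^2}\le C'r^{-d}\log r.$$
Hence $Z^q-(Z')^q\to0$. The second line of (7) gives $h_2(e)=h_2(e')$, contrary to (H3).

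**Case 4: all other possibilities.** After interchanging the points if necessary, $p$ tends to $o$, and
$$r^{-1/N}W\to u,\qquad r^{-1/N}(W-W')\to\xi u,$$
where $u^N=x$ and $\xi\in\mathcal B$. By (8) and (10), $\Delta=O(r^{1/N})$. Put
$$\delta=\lim x^dr^{-1/N}\Delta,\qquad A=a_1\xi u^{dN+1}.$$
Take differences in the first two lines of (6), and divide by $(1+t^2)r^{1/N}$ and $r^{d+1/N}$ respectively. In the limit,
$$(1-s)\delta=s\,\overline{(\delta+\kappa A)},\qquad\operatorname{Re}(\delta+A)=0.$$
The real parts give
$$\big((1-s)+s(\kappa-1)\big)\operatorname{Re}A=0.$$
Since $\kappa>1$, we get $\operatorname{Re}A=\operatorname{Re}\delta=0$. The imaginary part of the first equation gives $\operatorname{Im}\delta=-s\kappa\operatorname{Im}A$. Hence $|\delta|\le4|a_1|$.

Finally, take the difference in the third line of (6) and divide by $r^{q-1+1/N}$. This yields
$$\big|\operatorname{Re}(a_2\xi u^{(q-1)N+1})\big|\le q|b||\delta|\le4q|a_1||b|.$$
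Since $\operatorname{Re}A=0$, this contradicts (5).

Thus $Y_\varepsilon$ is injective for all small $\varepsilon>0$. It is a proper immersion, so it is an embedding. This proves Theorem 2. ∎
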